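\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}

\title[Differentiable rational functions]{Differentiable rational functions on\\ real and $p$-adic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $K$ be $\R$ or a finite extension of $\Q_p$. A function on $K^n$ is {\it $k$-regulous} if it is of class $C^k$ and equals a quotient of polynomials on a nonempty Zariski open set. For $k=0$ one says {\it regulous.} For example
$$
\frac{x^{k+3}}{x^2+y^2},
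$$
with the value $0$ at the origin, is $k$-regulous on $\R^2$. Such functions solve many linear problems that have no regular solution. Koll\'ar and Nowak \cite{KN} asked which ones, for $k=0$. We consider their extension and solvability questions for every $k$.

\begin{ques}\label{ques}
Let $Z\subset K^n$ be an algebraic set, with arbitrary singularities.
\begin{enumerate}
\item Which functions on $Z$ extend to $k$-regulous functions on $K^n$?
\item Which fields of Taylor polynomials on $Z$ come from $k$-regulous functions?
\item When does a system $\sum_j a_{ij}F_j=b_i$ with polynomial coefficients have a $k$-regulous solution?
\end{enumerate}
\end{ques}

Theorem \ref{main} answers all three by one necessary and sufficient condition. Over $\R$ it says that the obstruction to rationality lies in the complex domain. A problem has a $k$-regulous solution exactly when its complexification has $C^k$ solutions that are holomorphic to order $k$ on a suitable {\it collar} of $\R^n$ in $\C^n$. These solutions need not be rational, or even semialgebraic. Over every $K$ the condition is a finiteness principle: it suffices to check Whitney's inequalities on a bounded number of {\it tame points} with coordinates in a valued field. We do not give an algorithm for checking it.

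Section 1 shows that, for $k>0$, neither hereditary rationality nor a semialgebraic solution is enough, even in the plane. Section 2 introduces tame points, states the theorem and proves necessity. Sections 3--5 construct the solution, and Section 6 passes between tame points and collars.

Question \ref{ques}.1 was settled for $k=0$ in \cite{KN}, and for smooth real $Z$ by Banecki \cite{Ban1,Ban2}. The $C^k$ extension problem on arbitrary varieties is recorded as open in \cite[Sec.12]{Now}. Question \ref{ques}.3 was answered for $k=0$ and one equation on a smooth real surface in \cite{KK}. The general theory of $k$-regulous functions is developed in \cite{FHMM}. Without rationality, these are the problems of Whitney and of Brenner--Hochster--Koll\'ar, solved in \cite{Fef,FK,FL1}; for semialgebraic solutions see \cite{BCM,FL2}.

Several ideas are borrowed. Bundles of jets come from \cite{Fef,FL1}, and Lemma \ref{finite} is an ultrametric form of the tree arguments of \cite{Shv}. Anisotropic forms and rational cut-off functions are used in \cite{KN}. Our partitions of unity are modeled on real holomorphy rings \cite{Bec}. Comparing conjugate branches goes back to Lipschitz saturation \cite{PT}.

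\section{Examples}

A function on $Z$ is {\it hereditarily rational} if it is regular on a dense Zariski open subset of every irreducible algebraic subset of $Z$. By \cite{KN}, the restrictions of regulous functions are the continuous, hereditarily rational ones. The obvious $C^k$ analog is false.

\begin{exmp}\label{curve}
Let $k\geq 1$ and
$$
Z:=(y^3=x^{3k+4})\subset\R^2,\qquad \varphi:=y/x.
$$
Then $Z$ is a $C^{k+1}$ submanifold, $\varphi$ is hereditarily rational, and $\varphi$ is the restriction of the semialgebraic $C^k$ function $x^{k+1/3}$. Yet $\varphi$ has no $1$-regulous extension $F$. Indeed, $F$ would be locally Lipschitz, so
$$
F(x,0)=x^{k+1/3}+O(|x|^{k+4/3}).
$$
This is impossible for a rational function of $x$.

The cause is visible over $\C$. The three branches of the curve are about $|x|^{k+4/3}$ apart, while the three values of $\varphi$ differ by about $|x|^{k+1/3}$.
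\end{exmp}

\begin{exmp}
For $k\geq 1$ and $m\gg k$, the equation
$$
(x^2+y^2)^m(xF_1-y)=(y^3-x^{3k+4})F_2
$$
has the semialgebraic $C^k$ solution
$$
F_1=x^{k+1/3},\qquad F_2=-\frac{(x^2+y^2)^m}{y^2+yx^{k+4/3}+x^{2k+8/3}}.
$$
Every continuous solution has $F_1|_Z=\varphi$, so none is $1$-regulous. In contrast, an equation on $\R^2$ with a continuous solution always has a regulous one \cite{KK}.
\end{exmp}

The next obstruction cannot be seen along real arcs or their conjugates.

\begin{exmp}\label{umbrella}
Prescribe $F=1/(1+z)$ on the complement of the $z$-axis in the umbrella $(x^2=y^2z)\subset\R^3$. Since $z\geq 0$ there, we can take $F=1/(1+|z|)$. A regulous solution would equal $1/(1+z)$ on the positive $z$-axis. Being rational on the whole axis, it would have a pole at $z=-1$, far from the set where it was prescribed.
\end{exmp}

\section{Tame points}

Fix $n,r,k$. Let $V$ be the space of $r$-tuples of polynomials of degree $\leq k$ in $X=(X_1,\dots,X_n)$, over whichever field is in use. Set
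$$
D:=\dim V=r\tbinom{n+k}{k},\qquad N:=2^{D+1}.
$$
We write $T_aF$ for the Taylor polynomial of order $k$ at $a$, and $|\cdot|_K$ for the usual absolute value of $K$. A map $F:K^n\to K^r$ is {\it of class $C^k$} if there are $T_xF\in V$, continuous in $x$, such that $(T_xF)(x)=F(x)$ and
$$
\partial^\alpha(T_xF-T_yF)(x)=o\bigl(|x-y|_K^{k-|\alpha|}\bigr)\qquad(|\alpha|\leq k)
$$
uniformly on compact sets. Over $\R$ this is the usual notion.

\begin{defn}
A {\it bundle} $H$ is given by a finite partition of $\A^n_K$ into locally closed subvarieties and, on each piece, finitely many linear equations for $P\in V$ with regular coefficients. For a point $a$ over any extension of $K$, let $H(a)$ be the solution set and $\sigma(a)$ the solution set of the homogeneous equations. We require $\sigma(a)$ to be closed under $P\mapsto T_a(uP)$ for all polynomials $u$. A {\it section} of $H$ is a $C^k$ map $F$ with $T_xF\in H(x)$ for all $x\in K^n$.
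\end{defn}

A linear system is a bundle. So is a hereditarily rational function, or field of Taylor polynomials, on $Z$, with no condition imposed off $Z$. Since the Taylor coefficients of a $k$-regulous function are regulous, hence hereditarily rational \cite[Secs.2--3]{KN}, this covers all of Question \ref{ques}.

Throughout, $C\supset K$ is an algebraically closed field with a nontrivial valuation $|\cdot|$ that is {\it trivial on $K$.} It is written multiplicatively and may have any rank. Its valuation ring is $O$. The value of a tuple is the maximum of the values of its entries.

\begin{defn}\label{tame}
A {\it gauge} is a form $\sum t_i^2$ if $K=\R$, and any form over $K$ without nontrivial $K$-zeros if $K$ is $p$-adic. Norm forms give $p$-adic gauges in any number of variables. The letter $G$ always denotes a gauge in the appropriate number of variables, and $d$ its degree. We write $G=\sum G_it_i$ with $G_i$ of degree $d-1$.

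A point $a\in O^n$ is {\it tame} if
\begin{equation}\label{eq.tame}
|G(f(a))|\geq |f(a)|^{d+\eta}
\end{equation}
for every tuple $f$ of polynomials over $K$, every gauge $G$ and every rational $\eta>0$.

For $K=\R$, a {\it collar} is the family of compact sets
$$
\Omega_\kappa:=\Bigl\{z\in\C^n:\ |z|_\C\leq\kappa,\ \ |f^{(j)}(z)|_\C^{2+\eta}\leq\kappa\,\bigl|\textstyle\sum_i f^{(j)}_i(z)^2\bigr|_\C\ \text{ for all } j\Bigr\},\qquad \kappa\geq 1,
$$
given by finitely many tuples $f^{(j)}$ of real polynomials and a rational $\eta>0$.
\end{defn}

Points of $K^n$ are tame. If $K=\R$, so is every $a\in O^n$ for which $\R(a)$ has formally real residue field. Each compact subset of $\R^n$ lies in $\Omega_\kappa$ for large $\kappa$.

For a polynomial $P$, or a tuple of them, the {\it Gauss norm} is
$$
\|P\|_{a,\delta}:=\max_\alpha|\partial^\alpha P(a)|\,\delta^{|\alpha|}.
$$
An {\it exponent} is a rational number $s\in(k,k+1)$. A family $P_a\in V$, indexed by points of $O^n$, is {\it $s$-compatible} if
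$$
\|P_a-P_b\|_{a,|a-b|}\leq|a-b|^s\qquad\text{for }a\neq b.
$$

\begin{thm}\label{main}
For a bundle $H$ the following are equivalent.
\begin{enumerate}
\item $H$ has a $k$-regulous section.
\item For every $C$ and every set $S$ of at most $N$ tame points of $C^n$, there are an exponent $s$ and an $s$-compatible family $P_a\in H(a)$, $a\in S$, with coefficients in $O$.
\end{enumerate}
If $K=\R$, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] There is a collar such that, for every $\kappa$, some $C^k$ map $\C^n\to\C^r$ has at each $z\in\Omega_\kappa$ a Taylor polynomial of order $k$ that is holomorphic and lies in $H(z)$.
\end{enumerate}
\end{thm}

For $k=0$ holomorphy is an empty condition. Thus a real system with a continuous solution on $\C^n$ has a regulous solution on $\R^n$. For Question \ref{ques}.2, pairs of points suffice.

\begin{cor}[Whitney's theorem for rational functions]
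Let $a\mapsto P_a\in V$ be piecewise regular on a subvariety $Z\subset\A^n_K$. It is the Taylor field on $Z(K)$ of a $k$-regulous map iff, for all tame $a,b\in Z$, the polynomials $P_a,P_b$ have coefficients in $O$ and are $s$-compatible for some exponent $s$.
\end{cor}

Proof. To check (2), assign to each point of $S\setminus Z$ in turn the polynomial of a nearest point already treated, or $0$ if there is none. This preserves compatibility, by (\ref{eq.mono}) below. \qed

\medskip

In Example \ref{curve}, condition (2) fails at the two tame points $(t^3,t^{3k+4})$ and $(t^3,\zeta t^{3k+4})$, where $0<|t|<1$ and $\zeta$ is a primitive cube root of $1$. In Example \ref{umbrella} it fails at $(y\sqrt{t-1},y,t-1)$, where $0<|y|<|t|^m<1$ for all $m\geq1$. This point is tame, by the argument of Lemma \ref{spread}.1, although its residue field is not formally real. This is why $\eta$ is needed in (\ref{eq.tame}).

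\medskip

We use the following standard facts and conventions.

$\bullet$ {\it Compactness.} Algebraically closed, nontrivially valued fields eliminate quantifiers \cite{Rob}. Thus definable conditions do not depend on $C$, and we enlarge $C$ freely. A statement about all tame points refers to all extensions of $C$; if it has no parameters, it refers to all $C$. Tameness is a conjunction of $K$-definable conditions, so the types of tuples of tame points form a compact space.

$\bullet$ {\it Coarsening.} Dividing the value group by a proper convex subgroup preserves tameness. For $0<\lambda<1$, {\it coarsening at $\lambda$} means dividing by the subgroup of values that lie between $\lambda^\eta$ and $\lambda^{-\eta}$ for all $\eta>0$. An inequality in this coarsening holds in the original valuation up to a factor $\lambda^{-\eta}$, for any $\eta>0$. Every extension of $C$ can be coarsened compatibly, and every extension of a coarsening of $C$ arises in this way.

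$\bullet$ {\it Balls.} We write $B(a,\delta)$ and $B^\circ(a,\delta)$ for the closed and open balls, always with $0<\delta\leq1$. The Gauss norm depends only on $B(a,\delta)$. It is multiplicative, so it extends to rational functions. For $P\in V$ and $\delta,|a-a'|\leq\delta'$,
\begin{equation}\label{eq.mono}
\|P\|_{a,\delta}\leq\delta^s\quad\Longrightarrow\quad\|P\|_{a',\delta'}\leq\delta'^s.
\end{equation}
A rational map is {\it regular} on $B^\circ(a,\rho)$ if it can be written as $F=p/h$ with $|h(a)|=\|h\|_{a,\rho}$. Expanding $1/h$ in a finite geometric series gives, for $b$ in this ball and $\delta\leq\rho$,
\begin{equation}\label{eq.taylor}
|\partial^\alpha F(b)|\leq\rho^{-|\alpha|}\|F\|_{a,\rho},\qquad
\|F-T_bF\|_{b,\delta}\leq(\delta/\rho)^{k+1}\|F\|_{a,\rho}.
\end{equation}
For polynomials the same holds on the closed ball.

$\bullet$ {\it Gauss points.} A {\it Gauss point} of $B(a,\delta)$ is a point $c$, over an extension of $C$, with $|p(c)|=\|p\|_{a,\delta}$ for all $p\in C[X]$. Suppose that a polynomial map $\Phi$ sends all Gauss points into an $O$-module $\Lambda$. Then
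\begin{equation}\label{eq.interp}
\delta^{|\beta|}\partial^\beta\Phi(b)\in\Lambda\qquad\text{for all $\beta$ and all $b\in B(a,\delta)$.}
\end{equation}
To see this, interpolate at independent Gauss points; after rescaling, the determinant is a unit. Here, and below, multiplying by a value means multiplying by an element with that value.

\begin{lem}\label{gauss}
If $a$ is tame and $c$ is a Gauss point of $B(a,\delta)$, then $(a,c)$ is tame. In particular, $c$ is tame.
\end{lem}

Proof. Let $f$ be a tuple of polynomials in $2n$ variables. Write $f(a,Y)=\sum f_\beta(a)(Y-a)^\beta$, so that $\mu:=|f(a,c)|=\max|f_\beta(a)|\delta^{|\beta|}$. We may assume that $\mu\neq0$. If $\mu<1$, coarsen at $\mu$. Let $\beta$ be the lexicographically largest index that now attains the maximum. Since $\mu\leq|f_\beta(a)|\leq1$, (\ref{eq.tame}) gives $|G(f_\beta(a))|=|f_\beta(a)|^d$. The coefficient of $(Y-a)^{d\beta}$ in $G(f(a,Y))$ is $G(f_\beta(a))$ plus strictly smaller terms. Hence $|G(f(a,c))|=\mu^d$ in the coarsening, which gives (\ref{eq.tame}). \qed

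\medskip

For $K=\R$, the first part of the next lemma is \cite[Lem.5.1]{FHMM}.

\begin{lem}\label{regulous}
Let $\varphi,\psi$ be regulous on $K^n$ and let $a$ be tame.
\begin{enumerate}
\item If $\psi$ vanishes wherever $\varphi$ does, then a power of $\psi$ is a regulous multiple of $\varphi$.
\item The $K$-points are dense in the Zariski closure of $a$ over $K$. Thus $\varphi(a)\in K(a)$ is defined by hereditary rationality, and $|\varphi(a)|\leq1$.
\item If every $K$-zero of a tuple $f'$ is a zero of a tuple $f$, then $|f|^M\leq|f'|$ at all tame points, for some $M$.
\end{enumerate}
\end{lem}

Proof. (1) We may assume that $\varphi,\psi\neq0$. Take a proper birational map $Y\to\A^n$, with $Y$ smooth, on which $\varphi$ and $\psi$ become morphisms to ${\mathbb P}^1$ with simple normal crossing divisors. By continuity they have no poles on $Y(K)$. A component of $(\varphi=0)$ with a $K$-point has dense $K$-points, so it is a component of $(\psi=0)$. Thus $\psi^M/\varphi$ is regular on $Y(K)$ for large $M$. By properness it is locally bounded on $K^n$, and $\psi^{M+1}/\varphi$ is regulous.

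(2) Call an extension of $K$ {\it anisotropic} if no gauge has a nontrivial zero in it. A variety with anisotropic function field has dense $K$-points. Over $\R$ this is the Artin--Lang theorem \cite{BCR}. In the $p$-adic case, define a smooth projective model by forms $q_i$ of equal degree. If it had no $K$-point, $G(q)$ would be a gauge with a zero over the function field. So it has one, and the implicit function theorem gives density. By (\ref{eq.tame}), $K(a)$ is anisotropic.

For the bound we use induction on the transcendence degree of $K(a)$. We may assume that the valuation is nontrivial on $K(a)$. Let $w$ be its rank one coarsening there. By (\ref{eq.tame}), $|G(u)|_w=|u|_w^d$ for tuples $u$ in $K(a)$. So the residue field of $w$ is anisotropic. Resolve the closure of $a$ so that $\varphi$ becomes a morphism to ${\mathbb P}^1$. As in (1), this morphism is finite on $K$-points and agrees there with the pull-back of $\varphi$. The center of $w$ on the resolution has dense $K$-points. Hence $\varphi(a)$ is $w$-integral, with residue $\varphi(\bar a)$, where $\bar a$ is the residue of $a$. The point $\bar a$ is tame for the induced valuation and has smaller transcendence degree. So $|\varphi(\bar a)|\leq1$, and therefore $|\varphi(a)|\leq1$.

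(3) Apply (1) and (2) to $\varphi=G(f')$ and $\psi=f_i$. \qed

\medskip

{\it Proof of {\rm (1)} $\Rightarrow$ {\rm (2)} in Theorem \ref{main}.} Let $F$ be a $k$-regulous section. Its Taylor coefficients are regulous. By Lemma \ref{regulous}.2 they define, at every tame $a$, a polynomial $T_a\in H(a)$ with coefficients in $O$.

Let $e(x,y)$ be a component of $\partial^\alpha(T_xF-T_yF)(y)$. Then $e^d/G(x-y)^{k-|\alpha|}$ is regulous on $K^{2n}$ and vanishes on the diagonal. By Lemma \ref{regulous}.1, its $M$th power is a regulous multiple of $G(x-y)$, where $M\geq2$ is independent of $e$. Put $s=k+1/M$.

Given tame points $a\neq b$, put $\delta=|a-b|$ and take a Gauss point $c$ of $B(a,\delta)=B(b,\delta)$. Evaluating at the tame point $(a,c)$ gives $\|T_a-T_c\|_{c,\delta}\leq\delta^s$. The same holds for $b$. Thus the whole family $T_a$ is $s$-compatible. \qed

\section{Finite sets and small data}

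A subset of $V$ is {\it convex} if it is empty or a coset of an $O$-submodule. Among $D+2$ points, one is an $O$-affine combination of the others: divide an affine relation by its largest coefficient. Helly's theorem follows as usual, cf.\ \cite{CM}: finitely many convex sets meet if any $D+1$ of them do.

\begin{lem}\label{finite}
Let $S\subset O^n$ be finite and let $H_a\subset V$, $a\in S$, be convex. If every subset of at most $N$ points carries an $s$-compatible family $P_a\in H_a$, then so does $S$.
\end{lem}

Proof. Let $S$ be a minimal set without such a family, and let $a\in S$. Divide $S\setminus\{a\}$ into classes $S_i$, where $b,b'$ are equivalent if $|b-b'|<|a-b|$. Let $\Gamma_i$ be the convex set of those $P_a\in V$ that can be completed by $P_b\in H_b$, $b\in S_i$, to a compatible family. Points of different classes satisfy $|b-b'|=\max(|a-b|,|a-b'|)$. By (\ref{eq.mono}), their polynomials are compatible once both are compatible with $P_a$. Hence $H_a\cap\bigcap\Gamma_i=\emptyset$. By Helly's theorem and minimality, there are at most $D+1$ classes.

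A set in which every point has at most $m$ classes has at most $2^m$ points. Indeed, unless it is a point, open balls of radius equal to its diameter split it into $l\geq2$ parts. Within a part each point has at most $m-l+1$ classes, and $l\,2^{m-l+1}\leq2^m$. \qed

\medskip

Let $B$ be a ball and $a\in B$ any point, tame or not. We say that $Q\in V$ {\it extends at $a$ on $B$ with exponent $s$} if, for every finite set $S$ of tame points of $B$, there is an $s$-compatible family on $S\cup\{a\}$ with $P_a=Q$ and $P_b\in H(b)$ for $b\in S$. By Lemma \ref{finite}, it is enough to test sets of at most $N$ points.

\begin{lem}\label{anchor}
Let $\Gamma\subset V$ be convex, and let $a,B,\Gamma$ be definable over a field $E\supset K$. Suppose that for every finite set $S$ of tame points of $B$ there is a family as above with $P_a\in\Gamma$. Then, after enlarging $C$, some $Q\in\Gamma$ extends at $a$ on $B$ with exponent $s$. If the valuation is nontrivial on $E$, then $Q$ can be taken over the henselization $E^h$.
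\end{lem}

Proof. For $|S|\leq N$, let $\Gamma_S\subset\Gamma$ be the convex set of possible $P_a$. By compactness there is a $K$-definable set $U$, containing all tame points, such that any $D+1$ of the $\Gamma_S$ with $S\subset U\cap B$ meet. By Helly's theorem, any finitely many do.

Over a maximally complete extension they all meet. In dimension one this is the existence of pseudo-limits \cite{Kap}; the general case follows by induction, projecting the finite intersections to a coordinate. Thus the $E$-definable convex set $\bigcap_{S\subset U\cap B}\Gamma_S$ is nonempty. If the valuation is nontrivial on $E$, it has a point over the algebraic closure of $E$. The average of the conjugates of this point over $E^h$ lies in the set, since nonzero integers are units. \qed

\medskip

Assume (2) of Theorem \ref{main} from now until the end of Section 5. By compactness one exponent works for all $S$, and Lemma \ref{finite} removes the bound on $|S|$. At tame points write $H(a)=g_a+\sigma(a)$, with $g$ piecewise regular over $K$. We keep $\sigma$ fixed and modify $g$.

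\begin{defn}
A {\it datum} $g$ assigns an element $g_a\in V$ to each tame point $a$. An {\it $s$-solution} for $g$ on a finite set is an $s$-compatible family $P_a\in g_a+\sigma(a)$.

The datum is {\it $s$-small on a ball} of radius $\delta$ if every finite set of tame points of the ball has an $s$-solution with $\|P_a\|_{a,\delta}\leq\delta^s$.

It is {\it $s$-small at scale $\delta$,} where $\delta\leq1$ is a function on tame points, if every finite set of tame points has an $s$-solution with
$$
|\partial^\alpha P_a(a)|\leq\delta(a)^{s-|\alpha|}\qquad(|\alpha|\leq k).
$$
\end{defn}

Our $g$ is small at scale $1$, and the goal is to reach scale $0$. Smallness persists if $s$ is lowered or the scale is increased. We write $ug$ for the datum $T_a(ug_a)$ and $TF$ for the datum $T_aF$.

\begin{lem}\label{small}
Let $B$ be a ball of radius $\delta$. Let $u$ and $F$ be polynomial, or regular on $B$ if $B$ is open.
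\begin{enumerate}
\item The $s$-small data on $B$ form an $O$-module. It contains $TF$ if $F$ has norm $\leq\delta^s$, and it is stable under multiplication by $u$ if $u$ has norm $\leq1$.
\item Let $g$ be $s$-small on $B$, let $B'\subset B$ have radius $\delta'\leq\delta$, and let $s'\leq s$. If $t\in C$ and $|t|\delta^s\leq\delta'^{s'}$, then $tg$ is $s'$-small on $B'$.
\item Let $\rho=|f|^\mu$, where $f$ is a tuple of polynomials over $K$ and $\mu\geq1$. Then $g$ is $s$-small at scale $\rho$ iff, for every tame $x$, either $\rho(x)\neq0$ and $g$ is $s$-small on $B^\circ(x,\rho(x))$, or $\rho(x)=0$ and $g_x\in\sigma(x)$.
\end{enumerate}
\end{lem}

Proof. For (1), use the families $T_aF$ and $T_a(uP_a)$, and apply (\ref{eq.taylor}). For (2), use $tP_a$ and note that $|t|\delta'^{s-s'}\leq1$. In (3), $\rho$ is constant on each of the balls. Points that do not lie in a common ball satisfy $|a-b|\geq\max(\rho(a),\rho(b))$, so their compatibility is automatic by (\ref{eq.mono}). \qed

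\begin{defn}
Let $\rho=|f|^\mu$ with $f\neq0$ and $\mu\geq1$ rational. An {\it $s$-bump} with {\it base} $f$ and {\it radius} $\rho$ is a rational map $F$ over $K$ that is regular on $B^\circ(x,\rho(x))$, with norm $\leq\rho(x)^s$, for every tame $x$ with $\rho(x)\neq0$. We set $T_xF:=0$ where $\rho(x)=0$.
\end{defn}

By (\ref{eq.mono}) and (\ref{eq.taylor}), the family $T_xF$ is $s$-compatible on all tame points, has coefficients in $O$, and is $s$-small at scale $\rho$.

\begin{lem}\label{transfer}
A finite sum $F$ of $s$-bumps is $k$-regulous on $K^n$, with Taylor polynomials $T_xF$.
\end{lem}

Proof. We claim that on every compact set the $T_xF$ are bounded and
$$
|\partial^\alpha(T_xF-T_yF)(x)|_K\leq{\rm const}\cdot|x-y|_K^{s-|\alpha|}.
$$
Give an ultrapower of $K$ the valuation whose ring consists of the bounded elements. There $|G(u)|=|u|^d$, so all bounded points are tame. Sequences violating the claim would give tame points violating integrality or $s$-compatibility. \qed

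\medskip

Thus (2) $\Rightarrow$ (1) in Theorem \ref{main} is the case $f=0$ of the following.

\begin{prop}\label{induction}
Let $f$ be a tuple of polynomials with zero set $W\subset K^n$. There are an exponent $s$ and a finite sum $F$ of $s$-bumps, whose bases have no $K$-zeros outside $W$, such that $g-TF$ is $s$-small at scale $|f|$.
\end{prop}

The proof has two parts. Section 4 replaces a scale by any power of it. Section 5 uses a high power to enlarge the set on which the problem is solved exactly.

\section{Lowering the scale}

In this section $g$ is any datum that is piecewise regular over $K$, the tuple $f$ is nonzero, and $\lambda:=|f|$.

\begin{prop}\label{lower}
Let $g$ be $s$-small at scale $\lambda$ and let $s'<s$ be an exponent. For every integer $M\geq1$ there is a finite sum $F$ of $s'$-bumps, with base $f$ and radii $\geq\lambda^M$, such that $g-TF$ is $s'$-small at scale $\lambda^M$.
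\end{prop}

It is essential that $s'$ does not depend on $M$. We achieve this by taking many short steps.

\begin{lem}\label{step}
Let $1\leq\mu<\mu'$ be rational, let $s'<s$ be exponents, and let $g$ be $s$-small at scale $\lambda^\mu$. There is a rational map $F$ over $K$ such that
\begin{enumerate}
\item $F$ is regular on $B^\circ(x,\lambda(x)^{\mu'})$, with norm $\leq\lambda(x)^{\mu s'}$, for every tame $x$ with $\lambda(x)\neq0$, and
\item $g-TF$ is $s'$-small at scale $\lambda^{\mu'}$, where $TF:=0$ on $(\lambda=0)$.
\end{enumerate}
\end{lem}

{\it Proof of Proposition \ref{lower}.} Choose an integer $q$ with $(1+1/q)s'<s$ and put $\mu_j=1+j/q$. Choose exponents $s=s_0>s_1>\cdots$, all larger than $(1+1/q)s'$. Apply Lemma \ref{step} to pass from $(\mu_j,s_j)$ to $(\mu_{j+1},s_{j+1})$ until $\mu_j=M$. Each correction is an $s'$-bump since $\mu_js_{j+1}\geq\mu_{j+1}s'$. \qed

\medskip

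{\it Proof of Lemma \ref{step}.} Choose $s'<s_1<s_2<s$ and a rational $\nu\in(\mu,\mu')$ with $\nu s_1>\mu's'$. Put $\delta=\lambda^\nu$. Until the last paragraph, $x$ is a tame point with $0<\lambda(x)<1$. Put $B_x=B(x,\delta(x))$; both $\lambda$ and $\delta$ are constant on it. For an exponent $t$ consider the $O$-module
$$
\Lambda_x(t):=\bigl\{(e,Q)\in C\times V:\ \|Q\|_{x,\delta}\leq\lambda^{\mu t}\text{ and }eg-Q\text{ is $t$-small on }B_x\bigr\}.
$$
It depends only on the ball. By Lemma \ref{small} and the assumption on $g$,
\begin{gather}
\lambda^{-(t-t')}\Lambda_x(t)\subset\Lambda_x(t')\quad\text{for }t'<t,\label{eq.absorb}\\
(e,Q)\in\Lambda_x(s)\quad\text{whenever }|e|,\ \|Q\|_{x,\delta}\leq\delta^s.\label{eq.thick}
\end{gather}

Let $c$ be a Gauss point of $B_x$. It is tame by Lemma \ref{gauss}. A nonzero $p\in K[X]$ satisfies $\delta^{\deg p}\leq|p(c)|\leq1$. So coarsening at $\lambda(x)$ gives a rank one valuation on $K(c)\cong K(X)$. We write it additively as $\xi_x:K(X)^\times\to\R$, normalized by $\min_i\xi_x(f_i)=1$. By tameness,
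\begin{equation}\label{eq.min}
\xi_x(G(u))=d\cdot\min_i\xi_x(u_i).
\end{equation}
The set $\Xi$ of all $\xi_x$ is compact for pointwise convergence, being a continuous image of the space of types of the points $x$.

\medskip

{\it Claim 1.} Every $\xi\in\Xi$ has an open neighborhood $U$ and an element $Q\in V$ with coefficients in $K(X)$ such that $(1,Q(c))\in\Lambda_x(s_2)$ whenever $\xi_x\in U$.

\medskip

Let $\xi=\xi_x$ and work in the coarsening at $\lambda(x)$. Apply Lemma \ref{anchor} to the bundle $g+\sigma$, the point $c$, the ball $B_x$ and the set $\Gamma=\{\|Q\|_{c,\delta}\leq\lambda^{\mu s}\}$. Its hypothesis holds since $g$ is small at scale $\lambda^\mu$. We get a polynomial $Q'$ over $K(c)^h$ with $(1,Q')\in\Lambda_c(s)$. A rank one valued field is dense in its henselization. By (\ref{eq.thick}) we may therefore take $Q'=Q(c)$, with $Q$ defined over $K(X)$.

This conclusion depends only on the coarsened valuation on $K(c)$, that is, on $\xi$. Returning to the original valuation, $(1,Q(c))\in\Lambda_x(s_2)$ for every $x$ with $\xi_x=\xi$. By Lemma \ref{finite}, a failure of this membership is witnessed by a definable condition on $x$, $c$ and $N$ tame points. So the types of the $x$ for which it fails form a compact set. Its image in $\Xi$ is closed and misses $\xi$. This proves Claim 1.

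\medskip

{\it Claim 2.} There is a single $Q$ over $K(X)$ with $(1,Q(c))\in\Lambda_x(s_1)$ for all $x$.

\medskip

Cover $\Xi$ by finitely many $U_j$, with polynomials $Q_j$ as in Claim 1. Choose $L\geq0$ such that all coefficients of the $Q_j$ have valuation $\geq-L$ on $\Xi$.

The functions $\xi\mapsto\xi(u)/m$, for $u\in K(X)^\times$ and $m\geq1$, form a $\Q$-vector space that separates points. By (\ref{eq.min}) it contains the rational constants and is closed under minima. By the lattice form of the Stone--Weierstrass theorem, it is dense in the continuous functions on $\Xi$. Take continuous $\phi_j:\Xi\to[0,1]$ with $\phi_j=1$ off $U_j$ and $\min_j\phi_j=0$. Approximate them within $1/4$ by functions $\xi(u_j)/m$. After taking powers we may assume that $m>2(L+\nu s)$. Put
$$
\theta_j:=\frac{G_j(u)\,u_j}{G(u)},\qquad Q:=\sum_j\theta_jQ_j.
$$
Then $\sum\theta_j=1$ and $\xi(\theta_j)\geq\xi(u_j)-\min_l\xi(u_l)$. So $\xi(\theta_j)\geq0$ everywhere, and $\xi(\theta_j)>L+\nu s$ off $U_j$. Each $\theta_j(c)\cdot(1,Q_j(c))$ lies in $\Lambda_x(s_1)$, by (\ref{eq.absorb}) if $\xi_x\in U_j$ and by (\ref{eq.thick}) otherwise. This proves Claim 2.

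\medskip

This $Q$ is controlled only at Gauss points and may have poles at other tame points. We remove them by averaging over derivatives.

Write $Q=\Phi/E$ with $E\in K[Y]$ and $\Phi\in K[Y]\otimes V$, where $Y$ is a second set of variables. Put $\omega=\|E\|_{x,\delta}$, so that $\delta^{\deg E}\leq\omega\leq1$. By Claim 2 and (\ref{eq.interp}),
$$
\delta^{|\beta|}\,\partial^\beta(E,\Phi)(y)\in\omega\Lambda_x(s_1)\qquad\text{for }y\in B_x.
$$
Write $\nu=l/m$. Let $(E_i,\Phi_i)$ run through the pairs
$$
f_j^{\,l|\beta|}\,(\partial^\beta E)^{m-1}\cdot\partial^\beta(E,\Phi)\quad(|\beta|\leq\deg E)\qquad\text{and}\qquad(f_j^{L'},0),
$$
where $L'\geq\nu(m\deg E+s)$. On $B_x$ all these pairs take values in $\omega^m\Lambda_x(s_1)$, and $\max_i|E_i|=\omega^m$. Set
$$
(E^*,\Phi^*):=\sum_iG_i(E_1,E_2,\dots)\cdot(E_i,\Phi_i),\qquad F(X):=\frac{\Phi^*(X)(X)}{E^*(X)}.
$$
On $B_x$ the pair $(E^*,\Phi^*)$ takes values in $\omega^{md}\Lambda_x(s_1)$, and $|E^*|\leq\omega^{md}$. Since $E^*=G(E_1,E_2,\dots)$ and $x$ is tame,
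$$
|E^*(x)|\geq\omega^{md}\lambda^\eta\qquad\text{for all }\eta>0.
$$
Hence $|E^*|$ is constant on the smaller ball $B':=B^\circ(x,\lambda^{\mu'})$, and $F$ is regular there.

By (\ref{eq.interp}), $(E^*,\Phi^*)=\sum_\beta v_\beta\cdot(e_\beta,Q_\beta)$, where the $v_\beta$ are monomials in $Y-x$, scaled to have norm $1$ on $B_x$, and $(e_\beta,Q_\beta)\in\omega^{md}\Lambda_x(s_1)$. Thus $F$ has norm $\leq\lambda^{\mu s_1-\eta}$ on $B'$ for all $\eta>0$, which gives (1). Moreover, on $B'$,
$$
E^*\cdot(g-TF)=\sum_\beta v_\beta\cdot(e_\beta g-Q_\beta).
$$
By Lemma \ref{small}.1, the right side is $\omega^{md}$ times an $s_1$-small datum on $B_x$. For small $\eta$ we have $\lambda^{-\eta}\delta^{s_1}\leq\lambda^{\mu's'}$. Dividing by $E^*$ and using Lemma \ref{small}.1--2, we see that $g-TF$ is $s'$-small on $B'$.

Finally, let $x$ be tame with $\lambda(x)=1$. The entries $f_j^{L'}$ ensure that $|E^*(x)|=1$. So $F$ is regular with norm $\leq1$ on $B^\circ(x,1)$, and $g-TF$ is small there since $g$ is. Nothing changes where $\lambda=0$. Now (2) follows from Lemma \ref{small}.3. \qed

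\section{Solving along a subvariety}

We return to the bundle $H=g+\sigma$ of Theorem \ref{main}. Let $Z\subset\A^n_K$ be an irreducible subvariety with dense $K$-points and with prime ideal $\fp$. Let $a_0$ be its generic point, with the trivial valuation on $K(a_0)=K(Z)$. It is tame by density. Let $L\subset V$ be the set of polynomials that extend at $a_0$ on some ball with some exponent.

\begin{lem}\label{generic}
The set $L$ is a nonempty affine subspace defined over $K(Z)$. Its linear part $L^0$ is closed under $P\mapsto T_{a_0}(uP)$. There is an exponent $s_0$ with which every $K(Z)$-point of $L$ extends on $B^\circ(a_0,1)$.
\end{lem}

Proof. The set is nonempty by Lemma \ref{anchor}. Taking affine combinations of families, or multiplying the difference of two families by a polynomial, preserves the compatibility inequalities up to a constant factor. This factor is absorbed by lowering the exponent and shrinking the ball. So $L$ is affine and $L^0$ is a module.

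Take $C$ large and homogeneous. The automorphisms of the valued field $C$ over $K(a_0)$ preserve $L$. Their fixed field is $K(a_0)$, since a trivial valuation is henselian. So $L$ has an affine basis over $K(Z)$. These automorphisms are also transitive on the radii in $(0,1)$. Hence the members of the basis extend on $B^\circ(a_0,1)$, with a common exponent $s_0$. Every $K(Z)$-point of $L$ is an $O$-affine combination of them. \qed

\medskip

Write $L=Q_0+\langle Q_1,\dots,Q_l\rangle$ with the $Q_j$ defined over $K(Z)$. For $a\in Z$ where they are regular, put $L(a):=Q_0(a)+\langle Q_1(a),\dots,Q_l(a)\rangle$. Fix an exponent $s_1<s_0$.

\begin{lem}\label{spread}\
\begin{enumerate}
\item Let $a\in Z$ be tame and Zariski generic over $K$. Every polynomial that extends at $a$, on some ball and with some exponent, lies in $L(a)$.
\item There is a polynomial $h_0\notin\fp$ such that, for all $a\in Z\cap O^n$ with $h_0(a)\neq0$, the polynomials $Q_0(a)$ and $Q_0(a)+Q_j(a)$ extend at $a$ on $B^\circ(a,|h_0(a)|)$ with exponent $s_1$.
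\end{enumerate}
\end{lem}

Proof. For a generic point $a\in Z$, let $w$ be the coarsening by the convex hull of $|K(a)^\times|$. We enlarge $C$ so that $w$ is nontrivial. For $w$, the point $a$ is a copy of $a_0$.

(1) It suffices to show that every $w$-tame point $b$ with $|b-a|_w<1$ is tame, for then the polynomial also extends for $w$. Take a tuple $f$. If all its entries are in $\fp$, then $|f(b)|_w<1$. In this case (\ref{eq.tame}) for $w$, with $\eta/2$, implies (\ref{eq.tame}) with $\eta$. Otherwise $|f(b)|=|f(a)|$ and $|G(f(b))|=|G(f(a))|$, and we use the tameness of $a$.

(2) Treat one of the polynomials at a time. Suppose that no $h_0$ works. Each failure is witnessed by a point $a$ and $N$ tame points $b_i$, and a witness for a product of polynomials is a witness for each factor. By compactness there is a witness with $a$ generic and $|b_i-a|<|u(a)|$ for all polynomials $u\notin\fp$. Then $|b_i-a|_w<1$, and Lemma \ref{generic} gives a family that is $s_0$-compatible for $w$. All distances are $<1$ for $w$, so the family is $s_1$-compatible for the original valuation. This is a contradiction. \qed

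\medskip

Next we turn polynomials in $L$ into functions. Split the coordinates as $X=(z,y)$, where $z$ is a transcendence basis of $K(Z)$. The ring $K[X]_\fp/\fp^{k+1}$ has a unique coefficient field containing $K(z)$. For $\varphi\in K(Z)$, let $\tilde\varphi\in K[X]_\fp$ represent the corresponding element of this field. Its $y$-derivatives of orders $1,\dots,k$ lie in $\fp$. Suppose that $x$ and $a\in Z$ have the same $z$-coordinates and lie in an open ball of radius $\rho$ on which $\tilde\varphi$ is regular. Then (\ref{eq.taylor}) gives
\begin{equation}\label{eq.lift}
|\tilde\varphi(x)-\varphi(a)|\leq(|x-a|/\rho)^{k+1}\,\|\tilde\varphi\|_{a,\rho}.
\end{equation}
For $Q\in V$ over $K(Z)$, lift its coefficients and put $Q^\sharp(X):=\tilde Q(X)(X)$.

\begin{lem}\label{holonomic}
If $Q$ is a $K(Z)$-point of $L$, then $T_{a_0}Q^\sharp\in L$. Consequently $T_{a_0}Q_j^\sharp\in L^0$ for $j\geq1$.
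\end{lem}

Proof. Fix $\rho<1$ and put $J=\{P\in V:\|P\|_{a_0,\rho}\leq\rho^{s_0}\}$. For $x\in B(a_0,\rho)$, Hensel's lemma gives $b\in Z\cap B(a_0,\rho)$ with the same $z$-coordinates. This $b$ is again a copy of $a_0$. So $Q(b)$ extends at $b$ on $B^\circ(b,1)=B^\circ(a_0,1)$ with exponent $s_0$. Lemma \ref{anchor}, applied at $a_0$ with $\Gamma=Q(b)+J$, shows that $Q(b)\in L+J$. By (\ref{eq.lift}), $\tilde Q(x)\in L+J$.

Let $\sum(x-a_0)^\beta R_\beta$ be the Taylor polynomial of order $k$ of $x\mapsto\tilde Q(x)$; thus $R_0=Q$. The remainder lies in $J$, so (\ref{eq.interp}) gives $\rho^{|\beta|}R_\beta\in L^0+J$ for $\beta\neq0$. Both $L^0$ and $J$ are stable under truncated multiplication by $\rho^{-|\beta|}(X-a_0)^\beta$. Hence
$$
T_{a_0}Q^\sharp=Q+\sum_{\beta\neq0}T_{a_0}\bigl((X-a_0)^\beta R_\beta\bigr)\in L+J.
$$
Elements of $J$ have coefficients of value $<1$, while $L$ and $T_{a_0}Q^\sharp$ are defined over a trivially valued field. So $T_{a_0}Q^\sharp\in L$. \qed

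\medskip

{\it Proof of Proposition \ref{induction}.} We use Noetherian induction on $W$. If $W=\emptyset$, then $|f|=1$ at tame points by Lemma \ref{regulous}.3, and $F=0$ works. By the same lemma and Proposition \ref{lower}, we may assume otherwise that $f$ generates the ideal of $W$. Put $\lambda=|f|$ and let $Z$ be an irreducible component of the Zariski closure of $W$.

Order the monomial vectors in $X-a_0$ by increasing degree. Those that are not initial terms of elements of $L^0$ span a complement to $L^0$. Let $\Pi$ be the projection onto it along $L^0$. It does not lower the order of vanishing at $a_0$. With suitable linear forms $\ell_j$ over $K(Z)$,
\begin{equation}\label{eq.proj}
P-\Pi(P-Q_0)=Q_0+\sum_{j\geq1}\ell_j(P-Q_0)\,Q_j.
\end{equation}

Choose $h_0$ as in Lemma \ref{spread}.2. Replacing it by a multiple, we may assume the following.
\begin{enumerate}
\item[(a)] $h_0$ vanishes on the other components of $W$.
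\item[(b)] The coefficients of $Q_j$, $\ell_j$ and $\Pi$ have lifts in $K[X,1/h_0]$.
\item[(c)] On $(h_0\neq0)$, $Z$ is defined by $\operatorname{codim}Z$ elements of $(f)$ whose Jacobian determinant in $y$ divides $h_0$.
\end{enumerate}
Put $h:=G(h_0,f)$ and $\tau:=|h|$. The $K$-zero set of $h$ is a proper subset $W'\subsetneq W$. At a tame point, $\tau=0$ implies $\lambda=0$.

We have $h\equiv\gamma h_0^d$ modulo $(f)$, where $\gamma=G(1,0,\dots,0)\neq0$. Thus we can change the lifts in (b) modulo $\fp^{k+1}$ so that they lie in $K[X,1/h]$. They are then regular on every ball $B^\circ(x,\tau(x))$, with norm $\leq\tau^{-A}$. Here $A$ is a constant. We shall enlarge it several times, but it will not depend on the integer $M$ below.

If $\lambda(x)<\tau(x)^2$, then $|h_0(x)|^d=\tau(x)$. By (c) and Hensel's lemma there is a point $a\in Z$ over $K(x)^h$ such that
\begin{equation}\label{eq.hensel}
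z(a)=z(x),\qquad|a-x|\leq\lambda(x)/\tau(x),\qquad|h_0(a)|\geq\tau(a)=\tau(x).
\end{equation}

Apply the induction hypothesis to $h$, and then Proposition \ref{lower}. This gives an exponent $s_2\leq s_1$ with the following property. For every large $M$ there is a sum $F_1$ of $s_2$-bumps, whose bases have no $K$-zeros outside $W'$, such that
$$
g-TF_1\ \text{ is $s_2$-small at scale }\ \delta:=\tau^M.
$$
By Lemma \ref{regulous}.3 we may assume that all their radii are $\geq\delta$. So $F_1$ is regular on $B^\circ(x,\delta(x))$ for tame $x$ with $\tau(x)\neq0$, and its derivatives of order $\leq k$ have norm $\leq1$ there. Choose exponents $s_3,s_4$ and a rational $\theta>0$ with
$$
(1+\theta)s_3<(1-\theta)s_2,\qquad(1+2\theta)s_4\leq s_3.
$$
Then take $M$ large. Define
$$
u(X):=-\Bigl[\tilde\Pi(X)\bigl(T_XF_1-\tilde Q_0(X)\bigr)\Bigr](X).
$$
It is regular on the same balls, with norm $\leq\tau^{-A}$. Lifting is a ring homomorphism modulo $\fp^{k+1}$. So (\ref{eq.proj}) shows that $F_1+u\equiv Q_0^\sharp+\sum t_jQ_j^\sharp$ modulo $\fp^{k+1}$, for some $t_j\in K[X]_\fp$. By Lemmas \ref{generic} and \ref{holonomic},
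\begin{equation}\label{eq.inL}
T_{a_0}(F_1+u)\in L.
\end{equation}

{\it Claim.} If $x$ is tame, $0<\tau(x)<1$ and $\lambda(x)\leq\delta(x)^{1-\theta}$, then
$$
\|u\|_{x,\delta}\leq\tau^{-A}\delta^{(1-\theta)s_2}.
$$

To prove this, let $c$ be a Gauss point of $B(x,\delta)$ and coarsen at $\tau(x)$. It is enough to bound $|u(c)|$ in the coarsening. We have $\lambda(c)\leq\delta^{1-\theta}$. So (\ref{eq.hensel}) gives $a\in Z$ over $K(c)^h$ with $|a-c|\leq\rho_1:=\delta^{1-\theta}/\tau$. The identity $|G(v)|=|v|^d$ holds on the rank one field $K(c)$, hence on its henselization. Thus $a$ is tame. It is generic on $Z$ since $z(a)=z(c)$.

Add $TF_1$ to the small solutions for $g-TF_1$. By Lemmas \ref{anchor} and \ref{spread}.1, there is $Q\in L(a)$ with $\|T_aF_1-Q\|_{a,\delta}\leq\delta^{s_2}$. The family $TF_1$ is $s_2$-compatible, so $\|T_cF_1-Q\|_{a,\rho_1}\leq\rho_1^{s_2}$. Now $\Pi(a)$ kills $Q-Q_0(a)$ and does not lower the order of vanishing at $a$. Hence
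$$
\bigl\|\Pi(a)\bigl(T_cF_1-Q_0(a)\bigr)\bigr\|_{a,\rho_1}\leq\tau^{-A}\rho_1^{s_2}.
$$
By (\ref{eq.lift}), replacing $\Pi(a)$ and $Q_0(a)$ by $\tilde\Pi(c)$ and $\tilde Q_0(c)$ causes an error of at most $\tau^{-A}\rho_1^{k+1}$. Evaluating at $c$ proves the Claim.

\medskip

We cut $u$ off away from $Z$. For a large integer $m>k$ put
$$
\chi:=\frac{\gamma\,h^{Mmd}}{G(h^{Mm},f_1^m,f_2^m,\dots)},\qquad\rho:=\delta^{1+\theta}.
$$
Then $\chi\equiv1$ modulo $\fp^{k+1}$. Let $x$ be tame with $\tau(x)\neq0$. The denominator has norm $\leq\max(\delta,\lambda)^{md}$ on $B^\circ(x,\delta)$. By tameness its value at $x$ is at least $\delta^\eta$ times this bound, for all $\eta>0$. So $\chi$ is regular on $B^\circ(x,\rho)$ and
$$
\|\chi\|_{x,\rho}\leq\delta^{-\eta}\bigl(\delta/\max(\delta,\lambda)\bigr)^{md}.
$$
It follows that $\|\chi u\|_{x,\rho}\leq\rho^{s_3}$. This is clear if $\tau=1$. If $\tau<1$ and $\lambda\leq\delta^{1-\theta}$, it follows from the Claim since $M$ is large. In the remaining case it holds since $m$ is large. Thus $\chi u$ is an $s_3$-bump with base $h$ and radius $\rho$.

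Set $F:=F_1+\chi u$. Then $g-TF$ is $s_3$-small at scale $\delta$, and $T_{a_0}F\in L$ by (\ref{eq.inL}). We show that $g-TF$ is $s_4$-small at scale $\lambda$ by checking the condition of Lemma \ref{small}.3 at a tame point $x$. There are three cases.

$\bullet$ If $\tau(x)=0$, then $\lambda(x)=\delta(x)=0$ and the condition already holds.

$\bullet$ Suppose that $\lambda(x)\geq\delta(x)^{1+2\theta}>0$. For $b\in B^\circ(x,\lambda(x))$ we have $\tau(b)\leq\max(\tau(x),\lambda(x))$, hence $\delta(b)\leq\lambda(x)^{1/(1+2\theta)}$. The solutions at scale $\delta$ therefore satisfy $|\partial^\alpha P_b(b)|\leq\lambda(x)^{s_4-|\alpha|}$, as required.

$\bullet$ Suppose that $\lambda(x)<\delta(x)^{1+2\theta}$. Let $a\in Z$ be given by (\ref{eq.hensel}); it lies in $B^\circ(x,\rho)$. By (\ref{eq.taylor}), the Taylor polynomials of $F$ are $s_3$-compatible on this whole ball. Specializing $T_{a_0}F\in L$ and using (\ref{eq.proj}), we see that $T_aF$ is an affine combination of the polynomials in Lemma \ref{spread}.2, with coefficients of value $\leq\tau^{-A}$.

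Let $S$ be a finite set of tame points of $B^\circ(x,\lambda(x))$, or $S=\{x\}$ if $\lambda(x)=0$. Take the same combination of the families on $S\cup\{a\}$ given by that lemma, and subtract $TF$. We obtain $P_b\in(g-TF)_b+\sigma(b)$ for $b\in S$, with
$$
P_a=0,\qquad\|P_b-P_{b'}\|_{b,|b-b'|}\leq\tau^{-A}|b-b'|^{s_3}\quad\text{on }S\cup\{a\}.
$$
Here $|b-a|\leq\lambda/\tau$, distances within $S$ are at most $\lambda$, and $\lambda\leq\tau^M$. Once $M(s_3-s_4)\geq A+k+1$, the family is $s_4$-compatible on $S$ and $|\partial^\alpha P_b(b)|\leq\lambda^{s_4-|\alpha|}$. This is the required condition. \qed

\section{Complex collars}

Let $K=\R$. It remains to prove (1) $\Rightarrow$ (3) $\Rightarrow$ (2) in Theorem \ref{main}.

Assume (1). In Section 2 we found a piecewise regular family $T_a$ that lies in $H(a)$, has coefficients in $O$ and is $s$-compatible on tame points. By compactness, the same holds on a subset $U\subset O^n$ defined by finitely many of the inequalities (\ref{eq.tame}). Their tuples, with the smallest $\eta$ that occurs, define a collar.

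Sequences in $\Omega_\kappa$ give points of $U$ over an ultrapower of $\C$. As in Lemma \ref{transfer}, the holomorphic polynomials $T_z\in H(z)$ therefore form a Whitney field of order $k$ on the compact set $\Omega_\kappa$. Whitney's extension theorem \cite{Whi} gives (3).

\medskip

Assume (3), and let $S$ be a set of at most $N$ tame points. Embed $C$ into a Hahn field \cite{Kap}. We may then assume that $C=R(i)$, where $R\supset\R$ is real closed, and that $O=O_R+iO_R$ for a convex subring $O_R\subset R$. Write $|\cdot|_R$ for the $R$-valued modulus. By tameness, $S\subset\Omega_\kappa(R)$ for some $\kappa\in O_R$, which we take to be real or infinitely large. The real closure $R_0$ of $\R(\kappa)$ is then contained in $O_R$.

For a family $P_a$ put
$$
e_{ab}:=\max_{|\alpha|\leq k}\frac{|\partial^\alpha(P_a-P_b)(a)|_R}{|a-b|_R^{k-|\alpha|}}.
$$
Let $m=N^2$. By (3) and Taylor's theorem, the following sentence holds over $\R$.
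\begin{quote}
$\forall\kappa\geq1\ \exists A\ \forall\varepsilon_1>0\ \exists r_1>0\ \cdots\ \forall\varepsilon_m>0\ \exists r_m>0$: every set of at most $N$ points of $\Omega_\kappa$ carries a family $P_a\in H(a)$, with coefficients bounded by $A$, such that $e_{ab}\leq\varepsilon_j$ whenever $|a-b|_R\leq r_j$.
\end{quote}
By the Tarski--Seidenberg principle it holds over $R$. Moreover, $A$ and the $r_j$ can be taken to be semialgebraic functions, defined over $\R$, of the preceding universally quantified variables \cite{BCR}. In particular $A\in R_0\subset O_R$.

We choose the $\varepsilon_j$ by going through the distances $\delta=|a-b|_R$ of valuation $<1$ in decreasing order. Suppose that $\varepsilon_1,\dots,\varepsilon_{j-1}$ have been chosen, and let $R_{j-1}$ be the real closure of $R_0(\varepsilon_1,\dots,\varepsilon_{j-1})$. Each $\varepsilon_j$ will be infinitesimal over $R_{j-1}$.

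Suppose first that $\delta$ is infinitesimal over $R_{j-1}$; this is so for the first distance. As a function of $\varepsilon_j$, the bound $r_j$ is semialgebraic over $R_{j-1}$. So there is an integer $q$ with $r_j\geq\varepsilon_j^q$ for all such infinitesimal $\varepsilon_j$. Take $\varepsilon_j=\delta^{1/q}$. Then $\delta\leq r_j$, which forces $e_{ab}\leq\delta^{1/q}$.

Otherwise $\delta\geq\varepsilon_{j-1}^q$ for some $q$, and we make no new choice. Since $\delta\leq r_{j-1}$, we again get $e_{ab}\leq\varepsilon_{j-1}\leq\delta^{1/q}$.

Set the unused $\varepsilon_j$ equal to $1$, and let $q\geq2$ be at least as large as all the integers that occurred. The resulting family has coefficients in $O$ and is $(k+1/q)$-compatible; for pairs whose distance has valuation $1$ this follows from integrality. This proves (2) and completes the proof of Theorem \ref{main}. \qed

\end{document}
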